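\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Mahler volume and flag number by induction over facets]
{A short proof of the relation between Mahler volume and flag number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Winter recently bounded $\vol(P)\vol(P-P)^\circ$ in terms of the number of flags of the polytope $P$. We give a short inductive proof that needs only the volume of a pyramid and the fundamental theorem of calculus. As a by-product we determine the equality case for centrally symmetric polytopes.
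\end{abstract}

\maketitle

\section{Introduction}

Consider a $d$-dimensional convex polytope $P\subset\RR^d$.
We write $\mathcal F(P)$ for the number of its \emph{flags}, that is, of chains of faces $F_0\subset\cdots\subset F_d$ with $\dim F_k=k$.
This note gives a short proof of the following result of Winter \cite{winter}:

\begin{theorem}\label{thm:main}
Every $d$-dimensional polytope $P\subset\RR^d$ satisfies
\begin{equation}\label{eq:main}
    \vol(P)\vol(P-P)^\circ\le\frac{\mathcal F(P)}{(d!)^2}.
\end{equation}
\end{theorem}

The left side is called the \emph{Makai volume} of $P$.
For $P=-P$ it is a multiple of the Mahler volume, and one obtains an inequality that had been conjectured by Freij, Schmitt, Schymura and Ziegler (see \cite[Conjecture~10.1]{fvw} and \cite{winter}):

\begin{corollary}\label{res:cs}
If $P=-P$, then
\begin{equation}\label{eq:cs}
    \vol(P)\vol(P^\circ)\le\frac{2^d}{(d!)^2}\,\mathcal F(P).
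\end{equation}
\end{corollary}

\begin{proof}
Here $(P-P)^\circ=\frac12P^\circ$, so \eqref{eq:cs} is \eqref{eq:main} multiplied by $2^d$.
\end{proof}

As Winter points out, \eqref{eq:cs} turns the Mahler bound $\vol(P)\vol(P^\circ)\ge4^d/d!$, for which OpenAI has announced a proof \cite{openai}, into the bound $\mathcal F(P)\ge2^dd!$ of \emph{Kalai's flag conjecture}.

The new proof is complete at the end of Section~\ref{sec:proof}.
It also makes the equality case easy to analyze, and in Section~\ref{sec:equality} we use this to confirm part (i) of \cite[Conjecture~3]{winter}.
Recall that \emph{Hanner polytopes} are built from symmetric segments by products and polarity. We include their invertible linear images.

\begin{theorem}\label{thm:equality}
A polytope $P=-P$ gives equality in \eqref{eq:cs} if and only if it is a Hanner polytope.
\end{theorem}

Part (ii) of that conjecture, on polytopes without symmetry, is not settled here.

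\subsection{A comment on Winter's proof}

The argument in \cite{winter}, which is the only earlier one we know of, cuts $(P-P)^\circ$ into cells, one for each ordering of the vertices of $P$, and attaches to each cell a pulling triangulation of $P$.
For each flag, the cells are then sent into a standard simplex, each by its own linear map.
The main work is an induction along the flag which shows that the images do not overlap.

We keep one idea from there: a point $t\in(P-P)^\circ$ should select the vertex of $P$ that is extreme in direction $t$, and $P$ should be coned from this vertex.
The new observation is that the height of this vertex over a facet is a partial derivative of the support function of $P$, and can therefore be integrated directly.
This compares the Makai volume of $P$ with the Makai volumes of its facets (see \eqref{eq:recursion} below).
Vertex orderings, triangulations, determinants and the non-overlap argument are then no longer needed.

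\section{Pyramids}
\label{sec:pyramids}

We fix notation and recall two uses of the volume formula for a pyramid.
Volumes are always taken in the affine hull, and a point has volume $1$.
For a polytope $K$ and a vector $t$ parallel to $\aff K$, let
\[
    w_K(t):=\max_{x\in K}\ip tx-\min_{x\in K}\ip tx .
\]
This is a norm on the linear space parallel to $\aff K$. Its unit ball $Q_K$ is the polar of $K-K$ in that space.
The Makai volume of $K$ is $M(K):=\vol(K)\vol(Q_K)$.

First, any point $p\in P$ splits $P$ into (possibly flat) pyramids with apex $p$ over the facets. Hence
\begin{equation}\label{eq:pyr1}
    \vol(P)=\frac1d\sum_F\vol(F)\dist(p,\aff F),
\end{equation}
where, here and below, $\sum_F$ runs over the facets of $P$.

Second, for a facet $F$, the region under the graph of $1-w_F$ over $Q_F$ is a $d$-dimensional pyramid with base $Q_F$ and height $1$. Hence
\begin{equation}\label{eq:pyr2}
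    \int_{Q_F}\big(1-w_F(s)\big)\,ds=\frac1d\vol(Q_F).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Set $Q:=Q_P$ and $h(t):=\max_{x\in P}\ip tx$.
The function $h$ is continuous and piecewise linear.
For $t$ outside finitely many hyperplanes the maximum is attained at a single vertex $v(t)$, and $\nabla h(t)=v(t)$.

We take $p=v(t)$ in \eqref{eq:pyr1} and integrate over $t\in Q$. Lemma~\ref{lem:facet} below then gives
\begin{equation}\label{eq:recursion}
    M(P)=\frac1d\sum_F\vol(F)\int_Q\dist(v(t),\aff F)\,dt
    \;\le\;\frac1{d^2}\sum_FM(F).
\end{equation}
A point has Makai volume $1$ and one flag, and $\mathcal F(P)=\sum_F\mathcal F(F)$ for $d\ge1$.
So, by induction on $d$,
\[
    M(P)\le\frac1{d^2}\sum_F\frac{\mathcal F(F)}{((d-1)!)^2}=\frac{\mathcal F(P)}{(d!)^2},
\]
which is \eqref{eq:main}. Only the lemma is left.

\begin{lemma}\label{lem:facet}
Every facet $F$ of $P$ satisfies
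\[
    \int_Q\dist(v(t),\aff F)\,dt\le\frac1d\vol(Q_F).
\]
\end{lemma}

\begin{proof}
Neither side changes under a rigid motion of $P$, so assume that $F\subset\RR^{d-1}=\{x_d=0\}$ and $P\subset\{x_d\ge0\}$.
The integrand is then $v(t)_d=\partial_dh(t)$.

Write $t=(s,\lambda)\in\RR^{d-1}\times\RR$, so that $\ip tx=\ip sx$ for $x\in F$.
If $t\in Q$, then $\ip t\cdot$ varies by at most $1$ on $P$, and therefore
\begin{equation}\label{eq:sandwich}
    \max_{x\in F}\ip sx\;\le\;h(s,\lambda)\;\le\;1+\min_{x\in F}\ip sx .
\end{equation}
Thus, if the vertical line through $s$ meets $Q$, say in $\{s\}\times[\alpha,\beta]$, then $s\in Q_F$ and
\begin{equation}\label{eq:ftc}
    \int_\alpha^\beta\partial_dh(s,\lambda)\,d\lambda
    =h(s,\beta)-h(s,\alpha)\le1-w_F(s).
\end{equation}
Now integrate over $s$ and use \eqref{eq:pyr2}.
\end{proof}

\section{The equality case}
\label{sec:equality}

This section proves Theorem~\ref{thm:equality} and plays no role in the proof of Theorem~\ref{thm:main}.
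Hanner polytopes have Mahler volume $4^d/d!$ and $2^dd!$ flags (see, for example, \cite{fvw}), so they give equality in \eqref{eq:cs}.
For the converse we use the following classical criterion:
\begin{quote}
\emph{A polytope $P=-P$ is a Hanner polytope if any two disjoint non-empty faces of $P$ lie in distinct parallel supporting hyperplanes.}
\end{quote}
Hanner \cite{hanner} showed that this condition is equivalent to the 3.2 intersection property (see also \cite{lima}), and Hansen and Lima \cite{hansenlima} showed that the latter characterizes Hanner polytopes.

\begin{lemma}\label{lem:antipodal}
Suppose that $P$ gives equality in \eqref{eq:main}, and let $K$ be a face of $P$.
If $\ip t\cdot$ has a unique maximizer $a$ and a unique minimizer $b$ on $K$, then each facet $F$ of $K$ contains $a$ or $b$.
\end{lemma}

\begin{proof}
By the induction in Section~\ref{sec:proof}, equality in \eqref{eq:main} passes to facets, hence to all faces, and it forces equality in Lemma~\ref{lem:facet}.
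So we may take $K=P$ and use the coordinates from the proof of that lemma.
For almost every $s\in Q_F$ the vertical line through $s$ must meet $Q$, with equality in \eqref{eq:ftc}.
By \eqref{eq:sandwich} there is then a $\beta$ with
\[
    (s,\beta)\in Q\qquad\text{and}\qquad h(s,\beta)=1+\min_{x\in F}\ip sx .
\]
Since $Q$ is compact, such a $\beta$ exists for every $s\in Q_F$.

Write $t=(s,\lambda)$ and suppose that $a\notin F$.
Then $h(t)>\max_F\ip s\cdot$, so after a positive rescaling of $t$ we have $h(t)=1+\min_F\ip s\cdot$, and $s\in Q_F$.
The function $h(s,\cdot)$ is non-decreasing and has slope $a_d>0$ near $\lambda$, so $\beta=\lambda$ and $t\in Q$.
This gives $\ip tb\ge h(t)-1=\min_F\ip t\cdot$, and hence $b\in F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Let $P=-P$ give equality in \eqref{eq:cs}, and so in \eqref{eq:main}.
Given disjoint non-empty faces $A$ and $B$, choose a face $G\supseteq A$ that is maximal among the faces disjoint from $B$.
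It suffices to show that $-B\subseteq G$.
Indeed, a supporting hyperplane $H\supseteq G$ then has $A\subset H$ and $B\subset-H$, and the criterion applies.

Suppose that some vertex $a$ of $-B$ is not in $G$, and let $K$ be the smallest face containing $G$ and $a$.
By maximality of $G$, the face $K$ meets $B$.
Take a linear form that is minimized on $P$ exactly along $B$, and thus maximized at $a$.
Add to it a small generic form that is maximized on $P$ only at $a$.
On $K$, the sum has the unique maximizer $a$ and a unique minimizer $b\in B$.
A facet of $K$ that contains $G$ misses $a$ by the choice of $K$, so it contains $b$ by Lemma~\ref{lem:antipodal}.
As $G$ is the intersection of these facets, $b\in G\cap B$, a contradiction.
\end{proof}

\end{document}
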